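\documentclass[nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Which mediators can entangle quantum probes? A converse to the General Witness Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If gravity entangles two quantum probes by local interactions, the General Witness Theorem concludes that gravity is non-classical. This leaves open which non-classical mediators are up to the task. Here we answer that question for general probabilistic mediators of any dimension. First, a mediator with a given coupling to quantum systems can generate entanglement with a non-positive partial transpose, which includes all two-qubit entanglement, exactly when the coupling is not invariant under complex conjugation of the probes. The standard experiment therefore rules out large classes of non-classical mediators as well as the classical ones. Second, we prove a converse of the witness theorem: every non-classical system admits a coupling through which it entangles two qubits. One pass between the probes suffices if its states have at least three independent parameters; otherwise exactly two passes are needed. With four-level probes, the converse holds even if every positive transformation of the mediator is required to remain physical.
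\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We do not know whether gravity obeys quantum theory, and an experiment meant to settle the matter should not presuppose the answer. This is the attraction of {\sl gravitationally induced entanglement} (GIE), proposed by Bose and collaborators and by Marletto and Vedral \cite{BOSE,MV17}. Two masses are each prepared in a superposition of locations and left to interact through gravity alone. Only the masses are measured. The conclusion about gravity comes from the {\sl General Witness Theorem} (GWT): a system $\mathbf M$ that entangles two quantum probes, by interacting locally with each, cannot be classical \cite{MV20}. This theorem is the centre of the review \cite{REV}, which is our starting point.

The GWT is a one-way implication. Could a better argument extract more about $\mathbf M$ from the same data? Or is every non-classical system a candidate for the gravitational field? Galley, Giacomini and Selby, who proved the GWT for general probabilistic theories, posed the full characterisation of the possible mediators as an open problem \cite{GGS}.

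In this paper we shall give such a characterisation. It requires separating two things: the {\sl state space} of $\mathbf M$, which describes it in isolation, and its {\sl coupling}, which specifies the joint states that it can share with quantum systems.

About the coupling, GIE shows more than the GWT states. The coupling must be {\sl chiral}, meaning that complex conjugation of the probes turns some allowed joint state into a forbidden one. This condition is necessary and sufficient (Theorem 1), and it is strictly stronger than non-classicality.

About the state space, the GWT cannot be improved. Every non-classical state space, however close to a classical one, has a coupling that entangles two qubits. We also determine exactly how many times the mediator must pass between them (Theorem 2). With four-level probes, the conclusion survives if the mediator keeps all of its mathematically possible dynamics (Theorem 3).

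After recalling earlier work (section II), we shall describe the experiment with a general mediator (section III), its implications (section IV) and two variants (section V). Section VI lists open problems. The proofs are in the appendices.

\section{Brief historical background}

\subsection{Arguments against classical mediators}

The first arguments used the quantum formalism \cite{BOSE,MV17,KRIS}. The GWT was then formulated in constructor theory \cite{MV20,TESTS}, and for general probabilistic theories with a finite classical mediator \cite{GGS}. Ludescher and collaborators extended it to classical mediators described by any commutative unital $C^*$-algebra \cite{LUD}. All these results exclude classical mediators. Reference \cite{GGS} also identifies some non-quantum systems that can entangle quantum ones. Within quantum theory there are quantitative bounds on mediated entanglement \cite{GAN}, and partial transposition has been used to bound classical simulations of gravity \cite{LPP}.

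The inference from GIE to non-classicality can fail if the entanglement is not locally mediated by gravity \cite{DIB,AH}, or if joint states are not determined by local measurements \cite{VI}. We shall retain both of these assumptions.

\subsection{Entangleability of non-classical systems}

The closest results in the converse direction concern a static question: can two systems share an entangled state? They cannot if either is classical \cite{NP}. If neither is, they can. This was Barker's conjecture, proved in finite dimensions by Aubrun, Lami, Palazuelos and Pl\'avala \cite{ALPP}, and in general in a recent preprint by Umekawa, Ono and Wen \cite{UOW}.

We shall use this theorem, but it does not settle our question. A mediator must also hand its entanglement over to the second probe, and the resulting state of the probes must be a positive operator. These demands compete: the more joint states are allowed, the fewer operations can read them out. Indeed, we shall see that a mediator allowed {\sl all} conceivable entangled states with the probes cannot entangle two qubits.

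\section{The GIE experiment with a general mediator}

{\bf The mediator.} The states of $\mathbf M$ form a compact convex set $K$. Let $E$ be the space of continuous real affine functions on $K$, and $u\in E$ the constant function 1. We regard $K$ as a subset of the dual space $V=E^*$, with its weak$^*$ topology, and denote by $C$ the cone generated by $K$. The dimension $d=\dim V$ may be infinite. It counts the independent parameters of a state, plus one for normalisation.

We call $\mathbf M$ {\sl classical} if $K$ is a simplex (in infinite dimensions, a Choquet simplex). This is equivalent to the absence of incompatible pairs of two-outcome measurements \cite{PLA}, so it is the probabilistic counterpart of the notion used in the GWT. A non-classical mediator has $d\geq3$. A real qubit, whose state space is a disc, has $d=3$; an ordinary qubit has $d=4$.

{\bf The coupling.} Let $H_n$ denote the Hermitian $n\times n$ matrices. We assume that joint states of $\mathbf M$ and an $n$-level quantum system are determined by local measurements. They are then tensors $\omega\in H_n\otimes V$, and we call $n$ the {\sl size} of $\omega$. Matrices and the transposition $\omega\mapsto\omega^T$ act on the first factor, while linear maps defined on $V$ act on the second. The matrices $e(\omega)\in H_n$, with $e\in E$, are the {\sl components} of $\omega$. Its total probability is $\nu(\omega)=\tr u(\omega)$.

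A {\sl coupling} is a family of closed convex cones $\cC_n\subset H_n\otimes V$ of unnormalised joint states, such that
\begin{equation}
\cC_1=C,\qquad k\,\cC_n\,k^\dagger\subset\cC_m\quad\text{for every complex $m\times n$ matrix $k$.}
\end{equation}
The second condition says that quantum operations on the probe remain possible in the presence of $\mathbf M$. The smallest coupling consists of the {\sl separable} tensors, which are limits of sums of terms $\tau\otimes s$ with $\tau\geq0$ and $s\in C$. The largest consists of the {\sl block-positive} tensors, for which $\xi^\dagger\omega\xi\in C$ for all $\xi\in\mathbb C^n$. For a classical mediator the two coincide \cite{NP}.

In mathematical terms, a coupling is an operator system structure on $E$ \cite{CE,FNT}. Operator systems, composed by the spatial tensor product, form a single theory that contains quantum theory. Hence each coupling below is consistent with the presence of any number of probes and mediators.

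{\bf The experimental scheme.} A continuous linear map $\Lambda:H_n\otimes V\to H_m\otimes V$ is {\sl completely positive} if $\mathrm{id}_l\otimes\Lambda$ sends $\cC_{ln}$ into $\cC_{lm}$ for all $l$. An {\sl interaction} is such a map that preserves $\nu$. We allow all interactions; our impossibility statements hold all the more if only some are available.

A {\sl protocol} starts from a product state of $\mathbf M$ and two finite-dimensional quantum probes $\mathbf Q_A$ and $\mathbf Q_B$, or a mixture of such states. The mediator interacts with one probe at a time, and each change of partner is called a {\sl pass}. At the end $\mathbf M$ is discarded, leaving a state $\rho$ of the probes.

Every completely positive map is, up to a factor, one outcome of an interaction (appendix A). We may therefore use any of them, recording success in a classical flag kept with the probe. We then say that the output is {\sl heralded}. If the heralded state is entangled, so is the unconditioned state including the flags.

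\section{Implications of the GIE experiment}

\subsection{An exact witness theorem}

We call a coupling {\sl achiral} if $\omega^T\in\cC_n$ whenever $\omega\in\cC_n$, and {\sl chiral} otherwise. On Hermitian matrices, transposition is complex conjugation. A chiral mediator is thus sensitive to the sign of $i$ in the commutation relations of the probes. To quantify this, set
\begin{equation}
\|\omega\|=\inf\{\nu(\omega_+)+\nu(\omega_-):\omega=\omega_+-\omega_-,\ \omega_\pm\in\cC_n\},\qquad
\chi=\sup_n\ \sup_{\omega\in\cC_n,\ \nu(\omega)=1}\|\omega^T\| .
\end{equation}
A state of the probes is NPT if its partial transpose $\rho^{T_B}$ is not positive.

\begin{theorem}
For a mediator with a given coupling, the following are equivalent:
(i) some protocol produces an NPT state;
(ii) some protocol with one pass produces an NPT state;
(iii) the coupling is chiral.
Moreover, the unconditioned output of any protocol with $r$ passes satisfies $\|\rho^{T_B}\|_1\leq\chi^r$.
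\end{theorem}

The proof, in appendix A, extends the transposition bound of Holevo and Werner \cite{HW} beyond quantum theory. The bound is attained by an ordinary $N$-level quantum mediator, for which $\chi=N$ and each pass can distribute one maximally entangled pair.

\subsection{Theories that GIE rules out}

In the GIE experiment the two masses ideally reach the state $\frac12\sum_{a,b}e^{i\phi_{ab}}|ab\rangle$, where $a,b\in\{0,1\}$ label their paths. It has
\begin{equation}
\|\rho^{T_B}\|_1=1+\left|\sin\tfrac12(\phi_{00}+\phi_{11}-\phi_{01}-\phi_{10})\right| .
\end{equation}
More generally, every entangled state of two qubits is NPT \cite{PH}. Without any change to the apparatus, observing GIE therefore rules out every achiral mediator. This includes continuous dynamics obtained as limits of protocols, since positivity of $\rho^{T_B}$ survives limits.

The achiral mediators include:
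\begin{itemize}
\item All classical mediators, as in the GWT.
\item Any mediator whatsoever that is combined with the probes by the minimal or the maximal tensor product, that is, with the separable or the block-positive coupling.
\item Real quantum mediators of any finite dimension $N$, whose joint states are the positive operators in $H_n\otimes\mathrm{Sym}_N(\mathbb R)$. Here transposing the probe is the same as transposing the whole operator.
\end{itemize}
Mediators in the last class have non-commuting observables. Non-classical mediators with the block-positive coupling can even be entangled with a qubit. Neither feature is enough to produce GIE.

\subsection{The converse of the General Witness Theorem}

One might now hope that chirality forces the state space to resemble a quantum one. It does not.

\begin{theorem}
A mediator with state space $K$ can entangle two qubits, under some coupling, if and only if it is non-classical. In that case the least number of passes needed to produce a heralded entangled state of two qubit probes is
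\[
1\quad\text{if } 4\leq d\leq\infty,\qquad\qquad 2\quad\text{if } d=3 .
\]
\end{theorem}

The argument, given in appendices B and C, runs as follows. We start from an entangled state of a probe and $\mathbf M$, perturb it so that it differs from its complex conjugate in an invariant way, and take the smallest coupling that contains it. A rigidity lemma shows that the conjugate cannot be rebuilt from the other states of this coupling. Theorem 1 then supplies the operation that entangles the probes. For $d=3$ a single qubit cannot register the asymmetry, so we design an interaction that imprints it on both qubits together.

Theorem 2 has two consequences for the interpretation of GIE. First, the bare fact that gravity can entangle two qubits implies no property of its state space beyond non-classicality. Second, in the one-pass scheme used to prove the GWT in \cite{REV}, a mediator described by just two variables is not enough for qubit probes: it needs three, besides normalisation.

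{\bf Scope.} We assume a probabilistic description of $\mathbf M$, which constructor theory does not. The converse is an existence statement. We do not claim that its couplings are reversible, reproduce the Newtonian phase or generate much entanglement. For finite $d$ our proofs use only published results. For $d=\infty$, Theorems 2 and 3 also rely on the preprint \cite{UOW}.

\section{Variants of the GIE experiment}

\subsection{Mediators with unrestricted dynamics}

The couplings of Theorem 2 leave all states and measurements of $\mathbf M$ available. They may, however, forbid some of its transformations, just as quantum theory forbids the universal NOT of a qubit. One could suspect that the converse depends on this freedom. The next theorem, proved in appendix D, shows that it does not.

\begin{theorem}
Every non-classical mediator has a coupling under which all continuous linear maps $P:V\to V$ with $P(C)\subset C$ are completely positive, and which produces a heralded NPT state of two four-level probes in one pass.
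\end{theorem}

In particular, the coupling can respect every symmetry of the state space, including reflections.

\subsection{Single-probe variants}

Reference \cite{REV} asks whether spatial and temporal witnesses can be unified. For one kind of temporal witness, Theorem 1 does this. Let a single probe interact with $\mathbf M$, be reset, and interact with $\mathbf M$ again. The Choi matrix of the resulting operation on the probe is the output of a one-pass protocol, so it has a positive partial transpose if the coupling is achiral.

Conversely, take $X$ and $Y$ as in the proof of Theorem 1. The writing operation $\tau\mapsto\tr_A(\tau^TX)$, followed by the reading operation $Y$, has the NPT Choi matrix $Y(X)$. Hence the single-probe and two-probe tests detect the same couplings. Here the reset takes the place of the conservation law assumed in \cite{DM}.

\section{Open problems}

\begin{itemize}
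\item Theorem 1 is exact for NPT entanglement. Which achiral couplings can generate entangled states with a positive partial transpose, when many passes are allowed?
\item Does Theorem 3 hold for qubit probes, given enough passes?
\item How much entanglement can a given state space mediate? A quantitative converse would turn the measured negativity into a constraint on $K$.
\item Can chirality be defined without probabilities, so that Theorem 1 could be stated in constructor theory?
\end{itemize}

\section*{Appendix A: Proof of the exact witness theorem}

A block-positive tensor obeys $-\|e\|u(\omega)\leq e(\omega)\leq\|e\|u(\omega)$, where $\|e\|=\max_K|e|$. Consequently every continuous functional on $H_n\otimes V$ is bounded on $\cC_n$ by a multiple of $\nu$. Given a completely positive $\Lambda$, we can thus choose $c>0$ such that $f=\nu-c\,\nu\circ\Lambda$ is non-negative on $\cC_n$. The map $\omega\mapsto f(\omega)\,\tau\otimes s$, with fixed normalised states $\tau$ and $s$, is completely positive. It completes $c\Lambda$ to a two-outcome interaction, as claimed in section III.

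We shall use the following form of the Effros--Winkler separation theorem \cite{EW}.

\begin{lemma}
If $X\in H_n\otimes V$ is not in $\cC_n$, there is a continuous linear map $Y:V\to H_n$ such that $Y(\omega)\geq0$ for all $\omega$ in the coupling, of every size, while $Y(X)\not\geq0$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, some continuous functional $f$ is non-negative on $\cC_n$ and negative at $X$. Write $f(\omega)=\langle\Phi|Y(\omega)|\Phi\rangle$ with $\Phi=\sum_i|ii\rangle$; this defines $Y$. Every vector of $\mathbb C^m\otimes\mathbb C^n$ has the form $(k^\dagger\otimes\one)\Phi$. For $\omega\in\cC_m$, the expectation of $Y(\omega)$ in that vector is $f(k\omega k^\dagger)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $\omega$ be the joint state of both probes and $\mathbf M$. While $\mathbf M$ is with $\mathbf Q_A$ we follow $\|\omega^{T_B}\|$, and while it is with $\mathbf Q_B$ we follow $\|\omega^{T_A}\|$. Initially this quantity equals 1.

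An interaction with $\mathbf Q_A$ commutes with $T_B$, maps the cones into the cones and preserves $\nu$. It therefore cannot increase $\|\omega^{T_B}\|$. Nor can a channel on $\mathbf Q_B$ alone, because conjugating it by $T_B$ gives another channel. The same holds with $A$ and $B$ exchanged.

At a pass we use $\omega^{T_A}=(\omega^{T_B})^T$, which shows that the quantity grows by at most a factor $\chi$. Finally, $\|u(\omega')\|_1\leq\|\omega'\|$ for every tensor $\omega'$, and $\|\rho^{T_A}\|_1=\|\rho^{T_B}\|_1$. This proves the bound.

An achiral coupling has $\chi=1$, so $\rho^{T_B}\geq0$. Conditioning on local flags preserves this. Hence (i) implies (iii).

If the coupling is chiral, choose $X\in\cC_n$ with $\nu(X)=1$ and $X^T\notin\cC_n$. Apply Lemma 1 to $X^T$, and fix $s\in K$. The maps $\omega\mapsto\nu(\omega)X$ and $\omega\mapsto Y(\tr_B\omega)\otimes s$ are completely positive. Apply the first to $\mathbf Q_A\mathbf M$ and then the second to $\mathbf Q_B\mathbf M$. The heralded output is proportional to $Y(X)$, whose partial transpose $Y(X^T)$ is not positive. Hence (iii) implies (ii), which trivially implies (i).
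\end{proof}

\section*{Appendix B: A rigidity lemma for achiral couplings}

For a set $\cG\supset K$ of block-positive tensors, let $\langle\cG\rangle$ be the smallest coupling containing it. Its cones are the closures of the sums of tensors $k\omega k^\dagger$ with $\omega\in\cG$. It is achiral as soon as it contains the transposes of the members of $\cG$.

A tensor is {\sl standard} if $u(\omega)=\one$. When $u(\omega)>0$, its standard form is $\hat\omega=u(\omega)^{-1/2}\omega\,u(\omega)^{-1/2}$. Replacing a generator by its standard form does not change the coupling. A standard tensor is {\sl irreducible} if its components have no non-trivial common invariant subspace.

\begin{lemma}
Let $\cG\supset K$ be a compact set of standard block-positive tensors of bounded size. Let $\cJ$ consist of the irreducible tensors that are unitarily equivalent both to a direct summand of a member of $\cG$ and to a direct summand of the transpose of a member of $\cG$. If $\langle\cG\rangle$ is achiral, then $\langle\cG\rangle=\langle\cJ\rangle$.
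\end{lemma}

We need two results on $C^*$-algebras.
\begin{enumerate}
\item Hamana's theorem \cite{HAM}: every operator system has a unital complete order embedding $\iota$ into a $C^*$-algebra $\mathcal E$ with the following property. For any unital complete order embedding $j$ into a $C^*$-algebra, the $C^*$-algebra generated by the range of $j$ maps onto $\mathcal E$ by a $*$-homomorphism sending $j(e)$ to $\iota(e)$.
\item Every irreducible representation of a $C^*$-subalgebra is equivalent to a subrepresentation of the restriction of an irreducible representation of the whole algebra \cite[2.10.2]{DIX}.
\end{enumerate}

\begin{proof}
Let $\cG_n$ be the part of $\cG$ of size $n$, and let $\mathcal A$ be the finite direct sum of the algebras of continuous functions $\cG_n\to M_n(\mathbb C)$. Its irreducible representations are the point evaluations. Define maps $j_\pm$ from the complexification of $E$ into $\mathcal A$ by
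\[
j_+(e)(\omega)=e(\omega),\qquad j_-(e)(\omega)=e(\omega^T).
\]
They are unital because the tensors are standard, and injective because $K\subset\cG$.

An element $Y\in H_m\otimes E$ is the same as a continuous linear map $V\to H_m$. Its image under $j_+$ is positive exactly when $Y(\omega)\geq0$ for all $\omega$ in $\langle\cG\rangle$. Its image under $j_-$ is positive exactly when $Y(\omega^T)\geq0$ for all such $\omega$. For an achiral coupling these conditions agree. So $j_+$ and $j_-$ embed the same operator system, and the algebras that they generate both map onto $\mathcal E$.

Let $\pi$ be an irreducible representation of $\mathcal E$. It lifts to both of these algebras. By the second result, $\pi\circ\iota$ is equivalent to a summand of $e\mapsto e(\omega)$ and to a summand of $e\mapsto e(\omega'^T)$, for some $\omega,\omega'\in\cG$. It therefore defines a member of $\cJ$.

Irreducible representations detect positivity in $M_m(\mathcal E)$. Thus any $Y$ that is positive on $\cJ$ has a positive image under $\iota$, and is then positive on $\cG$. Lemma 1, applied to $\langle\cJ\rangle$, gives $\cG\subset\langle\cJ\rangle$. The reverse inclusion holds because summands are compressions.
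\end{proof}

{\bf An invariant that detects conjugation.} For two matrices put
\begin{equation}
w(N_1,N_2)=\operatorname{Im}\tr(N_1^2N_2^2N_1N_2).
\end{equation}
This is invariant under simultaneous similarity, and it changes sign when two Hermitian arguments are transposed. A Hermitian pair with $w\neq0$ is therefore not unitarily equivalent to its transpose. An example is
\begin{equation}\label{ex}
F=\begin{pmatrix}0&0&0&0\\0&1&0&0\\0&0&2&0\\0&0&0&3\end{pmatrix},\qquad
G=\begin{pmatrix}0&i&1&1\\-i&0&1&0\\1&1&0&0\\1&0&0&0\end{pmatrix}.
\end{equation}
Only the two orientations of the triangle $1,2,3$ in the graph of $G$ contribute to the trace, which equals $4i-2i$. So $w(F,G)=2$. Since $F$ has distinct eigenvalues and the graph of $G$ is connected, the pair generates $M_4(\mathbb C)$.

\section*{Appendix C: Proof of the converse theorem}

Let $\sS$ be the space of real symmetric $2\times2$ matrices, spanned by $\one,\sigma_x,\sigma_z$, and let $\sS_+$ be its positive cone. The theorem of \cite{ALPP,UOW} states that the minimal and maximal tensor products of two state spaces differ whenever neither is a simplex. Taking one of them to be the disc, which is the state space of $\sS$, gives the following fact.

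\medskip
\noindent(B) {\sl If $\mathbf M$ is non-classical, some block-positive $X\in\sS\otimes V$ is not separable.}
\medskip

\noindent Allowing complex matrices in a separable decomposition makes no difference here, since one can take their real parts.

{\bf Classical mediators.} If $K$ is a simplex, every joint state of a probe and $\mathbf M$ is separable. Each interaction then maps products of three states to limits of mixtures of such products. By linearity and continuity the probes stay separable, which is the usual GWT.

{\bf One pass suffices for $d\geq4$.} Take $X$ from (B). Choose linearly independent $s_1,\dots,s_4\in K$ and a basis $\tau_1,\dots,\tau_4$ of $H_2$ consisting of positive definite matrices. For small $\delta>0$, the tensor $X'=X+\delta\sum_j\tau_j\otimes s_j$ is block-positive and non-separable, with $u(X')>0$.

Choose $e_i\in E$ with $e_i(s_j)=\delta_{ij}$. The components $e_i(X)+\delta\tau_i$ span $H_2$ for all but finitely many $\delta$. We fix such a $\delta$, so that $\hat X'$ is irreducible.

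If $\hat X'$ were unitarily equivalent to its transpose, transposition would be a unitary conjugation on all of $H_2$. This is impossible, because $\sigma_x\sigma_y\sigma_z=i\one$ whereas $\sigma_x^T\sigma_y^T\sigma_z^T=-i\one$. For $\cG=K\cup\{\hat X'\}$ we thus have $\cJ=K$. Since $X'$ is not separable, Lemma 2 shows that $\langle\cG\rangle$ is chiral, so it does not contain $X'^T$. The proof of Theorem 1, with $n=2$, now entangles two qubits in one pass.

{\bf One pass fails for $d=3$.} This is Cariello's argument for states of operator Schmidt rank three \cite{CAR}. Let $X\in\cC_2$. If $u(X)$ is singular, all components are multiples of $u(X)$, and $X$ is a product. Otherwise the components of $\hat X$ are spanned by $\one$ and two traceless matrices, which a unitary conjugation makes real. In both cases $X^T=gXg^\dagger$ for some matrix $g$, so
\begin{equation}\label{two}
d=3,\quad X\in\cC_2\quad\Longrightarrow\quad X^T\in\cC_2 .
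\end{equation}
A one-pass output is a sum of terms $Y(X)$, with $X\in\cC_2$ and $Y$ positive on the coupling. It therefore has a positive partial transpose, and for two qubits it is separable \cite{PH}.

{\bf Two passes suffice for $d=3$.} Call $\omega$ {\sl strictly} block-positive if $\xi^\dagger\omega\xi$ is interior to $C$ for all $\xi\neq0$. For $\alpha,\beta>0$, write
\[
X_{\alpha,\beta}=\one\otimes\one+\alpha\,\sigma_x\otimes\sigma_x+\beta\,\sigma_z\otimes\sigma_z ,
\]
whose smallest eigenvalue is $1-\alpha-\beta$. Let $\Sigma_n\subset H_n\otimes\sS$ be the cone of sums of terms $\tau\otimes y$ with $\tau\geq0$ and $y\in\sS_+$. If $\alpha+\beta<1$, then $X_{\alpha,\beta}$ is interior to $\Sigma_2$. Indeed, it is a positive combination of $\one\otimes\one+\sigma_x\otimes\sigma_x$, $\one\otimes\one+\sigma_z\otimes\sigma_z$ and the interior point $\one\otimes\one$.

{\sl Step 1: coordinates.} Take $X$ from (B). Separating it from the separable cone within $\sS\otimes V$ gives a linear map $Y:V\to\sS$ with $Y(C)\subset\sS_+$ and $Y(X)\not\geq0$. Let $s_0$ be interior to $C$. Adding small multiples of $\one\otimes s_0$ to $X$ and of $u(\cdot)\one$ to $Y$, we may assume that $X$ is strictly block-positive and that $Y>0$ on $K$. We then keep adding $\one\otimes s_0$ to $X$ until $\rho=Y(X)$ is positive and singular. This $\rho$ is strictly positive on product vectors.

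Next we use the local filtering normal form \cite{VDD}. Minimise $\tr[\rho\,(g^Tg\otimes h^Th)]$ over $g,h\in SL_2(\mathbb R)$. The minimum exists, because this function is at least a positive constant times $\tr(g^Tg)\tr(h^Th)$. At the minimum, both partial traces of $(g\otimes h)\rho(g\otimes h)^T$ are multiples of $\one$. Local orthogonal conjugations and a rescaling then bring it to the form $X_{a,b}$ with $a,b\geq0$.

Singularity gives $a+b=1$, and strict positivity on product vectors gives $a,b<1$. Hence $a,b>0$. Absorb these transformations into $X$ and $Y$. Then $Y$ maps onto $\sS$, so it is bijective, and we use it to identify $V$ with $\sS$. In these coordinates {\sl every element of $K$ is a positive definite matrix, and $X_{a,b}$ is strictly block-positive.}

{\sl Step 2: a state and a map.} For small $\gamma>0$ set
\[
a'=a+\gamma,\quad b'=b-\gamma-\gamma^3,\quad p=1+b\gamma,\quad q=1-a\gamma-\gamma^3 .
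\]
Using $a+b=1$, one finds
\begin{equation}\label{ineq}
a'+b'=1-\gamma^3<1,\qquad pa+qb=1-b\gamma^3<1,\qquad pa'+qb'=1+\gamma^2+O(\gamma^3)>1 .
\end{equation}
From now on $X=X_{a',b'}$. Let $R:V\to\sS$ fix $\one$ and multiply $\sigma_x$ and $\sigma_z$ by $p$ and $q$ respectively. For small $\gamma$, $X$ is strictly block-positive and $R(C)\subset\sS_+$. By \eqref{ineq}, $X$ is a positive definite matrix, $R(X_{a,b})$ is interior to $\Sigma_2$, and $R(X)=X_{pa',qb'}$ is not positive.

{\sl Step 3: the coupling.} Let $y_0$ denote the traceless part of $y\in\sS$. For $\epsilon>0$ define the injective map
\begin{equation}\label{Gam}
\Gamma:\sS\to H_2\otimes V,\qquad
\Gamma(y)=\tfrac12\tr(y)\,X_{a,b}+\epsilon\,(y_0\otimes\one+\one\otimes y_0),
\end{equation}
and put $\Lambda=\Gamma\circ R$ and $Z=\Lambda(X)\in\sS\otimes H_2\otimes V$. Let $\cC^0$ be the coupling generated by $K$, by $X$, and by the $\Gamma(y)$ with $y\in\sS_+$ and $\tr y=1$. We claim that for small $\epsilon$:
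\begin{enumerate}
\item[(a)] $Z$ and these $\Gamma(y)$ are strictly block-positive, and $R$ maps them into the interiors of $\Sigma_4$ and $\Sigma_2$ respectively;
\item[(b)] $Z\notin\cC^0_4$.
\end{enumerate}
At $\epsilon=0$ we have $\Gamma(y)=\frac12X_{a,b}$ and $Z=\one\otimes X_{a,b}$, so (a) follows by continuity.

For (b), let $\psi$ be the singlet vector. Both terms in \eqref{Gam} annihilate $\psi$, and the other eigenvalues of $X_{a,b}$ are $2a$, $2b$ and $2$. For small $\epsilon$, each generator $\Gamma(y)$ is therefore a positive matrix with kernel $\mathbb C\psi$. All the other generators are positive definite. Also, $Z$ annihilates $\eta\otimes\psi$ for every $\eta\in\mathbb C^2$.

The tensors $k\omega k^\dagger$, with $\omega$ a generator and $\tr k^\dagger k=1$, form a compact set on which $\nu>0$. So every element of $\cC^0_4$ is a finite sum $\sum_jk_j\omega_jk_j^\dagger$. Suppose that $Z$ is such a sum. By positivity, each term annihilates $\eta\otimes\psi$. Writing $\kappa_j(\eta)$ for the map $\zeta\mapsto k_j^\dagger(\eta\otimes\zeta)$, this says that
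\[
(\kappa_j(\eta)\otimes\one)\psi\in\ker\omega_j .
\]
The map $\kappa\mapsto(\kappa\otimes\one)\psi$ is injective. If $\omega_j$ is positive definite, it follows that $k_j=0$. If $\omega_j=\Gamma(y_j)$, then $\kappa_j(\eta)$ is a multiple of $\one$ for every $\eta$, so $k_j=\eta_j\otimes\one$ for some vector $\eta_j$. Hence
\[
\Gamma(R(X))=Z=\Gamma\Big(\sum_j\eta_j\eta_j^\dagger\otimes y_j\Big).
\]
Since $\Gamma$ is injective, $R(X)$ would be positive. This contradiction proves (b).

{\sl Step 4: breaking the symmetry.} Property (a) persists under small changes of $\Gamma$ among all linear maps $\sS\to H_2\otimes V$. So does (b). To see this, separate $Z$ from $\cC^0_4$ and add a small multiple of $\nu$. The resulting functional is negative at $Z$ and strictly positive on the compact set above, which varies continuously with $\Gamma$.

Since $pa'$ and $qb'$ are non-zero, $\Gamma\mapsto Z$ is a linear bijection onto $\sS\otimes H_2\otimes V$. Let $Z_0,Z_1,Z_2\in\sS\otimes H_2$ be the components of $Z$ in a basis $u,e_1,e_2$ of $E$. The matrices $N_i=Z_0^{-1}Z_i$ are simultaneously similar to the corresponding components of $\hat Z$.

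The triple $(\one,F,G)$ of \eqref{ex} lies in $(\sS\otimes H_2)^3$. Choose 16 words that form a basis of $M_4(\mathbb C)$ when evaluated at $(F,G)$. Their determinant at $(N_1,N_2)$, and $w(N_1,N_2)$, are rational functions of $Z$ that do not vanish identically. After an arbitrarily small change of $\Gamma$, both are non-zero. Then $\hat Z$ is irreducible and is not unitarily equivalent to its transpose. We fix this $\Gamma$, with the corresponding $\Lambda$, $Z$ and $\cC^0$.

Let $\cC$ be generated by $\cC^0$ and $Z$. The map $\Lambda:V\to H_2\otimes V$ is completely positive for $\cC$, as one checks on the generators. It sends $X$ to $Z$. Every other generator $\omega$ has $R(\omega)=\sum_j\tau_j\otimes y_j$ with $\tau_j\geq0$ and $y_j\in\sS_+$, so $\Lambda(\omega)=\sum_j\tau_j\otimes\Gamma(y_j)$ lies in $\cC^0$.

Apply Lemma 2 to the standard forms of the generators. Only $\hat Z$ has size greater than 2, and $\hat Z\notin\cJ$, so $\langle\cJ\rangle\subset\cC^0$. By (b), $\cC$ is chiral. By \eqref{two}, it contains the transposes of all generators other than $Z$. Therefore $Z^T\notin\cC_4$.

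{\sl Step 5: the protocol.} Prepare $\mathbf Q_A\mathbf M$ in the state $X$. Pass $\mathbf M$ to $\mathbf Q_B$, discard the initial state of that qubit, and apply $\Lambda$. The joint state is now proportional to $Z$. Pass $\mathbf M$ back, and apply the map $Y':V\to H_4$ that Lemma 1 provides for $Z^T$, placing its output in a workspace $A'$ next to $\mathbf Q_A$.

The $A$ factor of $Z$ is real, so $Z^T=Z^{T_B}$. Thus $Y'(Z)^{T_B}$ has a negative eigenvalue. Since $\mathbf Q_B$ is a qubit, the corresponding eigenvector lies in $W\otimes\mathbb C^2$ for some two-dimensional subspace $W$ of $AA'$. Projecting $AA'$ onto $W$, as part of the last interaction, leaves an NPT state of two qubits. This completes the proof of Theorem 2. \qed

\section*{Appendix D: Proof of the converse with unrestricted dynamics}

For $S_1,S_2\in H_4$, write $S(x)=x_0\one+x_1S_1+x_2S_2$ and $Q(x)=\det S(x)$. Call the pair {\sl generic} if $w(S_1,S_2)\neq0$ and the complex plane quartic $Q=0$ is smooth and has no non-trivial projective automorphism.

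{\bf Generic pairs are dense.} We use two classical facts. The smooth quartics without automorphisms contain a non-empty Zariski-open set \cite[section 6.5]{DOL}. Every smooth quartic is $\det(x_0A_0+x_1A_1+x_2A_2)$ for some complex $4\times4$ matrices $A_i$ \cite{BEA}.

Choose a quartic in that open set with a non-zero coefficient of $x_0^4$. Multiplying by $A_0^{-1}$ shows that the condition on $Q$ holds on a non-empty Zariski-open set of complex pairs. A non-zero polynomial on $M_4(\mathbb C)^2$ cannot vanish on an open subset of $H_4^2$. Also, $w$ is a non-zero real polynomial on $H_4^2$, by \eqref{ex}. Hence generic pairs are dense.

{\bf The coupling.} Let $\mathcal V$ be the set of triples $v=(v_0,v_1,v_2)\in V^3$ such that $v_0\in K$ and $v_0+v_1\cos\theta+v_2\sin\theta\in C$ for all $\theta$. It is closed and norm-bounded, hence compact. Put
\[
X_S(v)=\one\otimes v_0+S_1\otimes v_1+S_2\otimes v_2 .
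\]
If $\|S_1\cos\theta+S_2\sin\theta\|<1$ for all $\theta$, then for every $v\in\mathcal V$ this tensor is block-positive and $u(X_S(v))>0$.

By (B), there is a $v^*\in\mathcal V$ for which $\one\otimes v^*_0+\sigma_x\otimes v^*_1+\sigma_z\otimes v^*_2$ is not separable. For small $\delta>0$, the pair $(1-\delta)(\sigma_x\otimes\one,\sigma_z\otimes\one)$ satisfies the norm condition and makes $X_S(v^*)$ non-separable. Both properties are open, so some generic pair has them too. Fix that pair, and let
\[
\cG=K\cup\{\hat X_S(v):v\in\mathcal V\},
\]
which is compact. A positive map $P$ sends each triple in $\mathcal V$ to a non-negative multiple of another, and $P(X_S(v))=X_S(Pv)$. Every continuous positive map is therefore completely positive for $\langle\cG\rangle$.

{\bf The coupling is chiral.} Suppose that it is not. Since it contains a non-separable tensor, Lemma 2 gives an irreducible tensor of size at least 2 that is a summand of both $\hat X_S(v)$ and $\hat X_S(v')^T$, for some $v,v'\in\mathcal V$.

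Let $\mathcal L$ be the real span of $\one,S_1,S_2$. The components of $\hat X_S(v)$ form a subspace of $g\mathcal Lg$, where $g=u(X_S(v))^{-1/2}$. This subspace contains $\one$ and is not commutative. So it has dimension 3 and equals $g\mathcal Lg$. It has no non-trivial invariant subspace, since otherwise $Q$ would factorise and the quartic would be singular. The summand is therefore all of $\hat X_S(v)$, and likewise for $v'$.

It follows that $h\mathcal Lh^\dagger=\mathcal L^T$ for some invertible matrix $h$. Equivalently,
\[
h\,S(x)\,h^\dagger=S(Lx)^T\qquad\text{for some }L\in GL_3(\mathbb R).
\]
Taking determinants gives $Q(Lx)=|\det h|^2Q(x)$. As the quartic has no non-trivial automorphism, $L$ is a scalar $c$. Setting $x=(1,0,0)$ gives $hh^\dagger=c\one$. Then $h/\sqrt c$ is a unitary that conjugates $(S_1,S_2)$ to its transpose, which contradicts $w(S_1,S_2)\neq0$.

The coupling is thus chiral, so it omits the transpose of some generator of size 4. The proof of Theorem 1, with $n=4$, gives the required one-pass protocol. This proves Theorem 3. \qed

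\end{document}
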